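\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\setenumerate{label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{A dichotomy for fluctuations of ergodic averages\\ in amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the best universal bound for the probability of $N$ fluctuations of ergodic averages that can be obtained by thinning an arbitrary left Følner sequence in a finitely generated amenable group. For nonnegative functions there are two possibilities. In a virtually nilpotent group one can always reach the exponential decay of Kalikow and Weiss. In every other group one can always reach the rate $1/N$, and for some Følner sequences nothing better. For bounded functions the optimal rate is $1/N$ in the class of amenable groups, and $1/N^2$ in the class of solvable groups, where it is attained by $\Z\wr\Z$. In particular, a question of Gabor has a negative answer.
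\end{abstract}

\section{Introduction}

Let a countable amenable group $G$ act on a probability space $(X,\mu)$ by measure preserving maps (an m.p.s.), and let $(F_n)$ be a Følner sequence. Unless we say otherwise, Følner means \emph{left} Følner: $|sF_n\triangle F_n|/|F_n|\to0$ for every $s\in G$. This is the side on which the ergodic theorems hold for the averages
\[
\A_nf(x)=\frac1{|F_n|}\sum_{g\in F_n}f(gx).
\]
Fix a gap $0<\alpha<\beta$. The averages at $x$ \emph{fluctuate $N$ times} if there are $n_1<\dots<n_{2N}$ with $\A_{n_i}f(x)\le\alpha$ for odd $i$ and $\A_{n_i}f(x)\ge\beta$ for even $i$. Let $D_N$ be the set of such $x$, and put
\[
\Delta(N)=\sup_{f\ge0}\mu(D_N),\qquad \Delta^{b}(N)=\sup_{0\le f\le1}\mu(D_N).
\]
Both suprema also run over all m.p.s., so these numbers depend only on the sequence and the gap. When $0\le f\le1$ we assume $\beta<1$. The model for our results is the following theorem.

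\begin{thm}[Kalikow and Weiss \cite{KW}]\label{thm:KW}
For the cubes $[-n,n]^d$ in $\Z^d$ and any gap, there are $c_0<1$ and $c_1$ with $\Delta(N)\le c_1c_0^N$ for all $N$.
\end{thm}

Moriakov \cite{Mo} proved the same for balls in groups of polynomial growth. In a general amenable group one has to thin the sequence, as in the pointwise ergodic theorem of Lindenstrauss \cite{Li}. Gabor \cite{Ga} showed that every \emph{two-sided} Følner sequence has a subsequence along which $\Delta^b(N)$ decays exponentially. For one-sided sequences, the jump inequality of Cadilhac and Wang \cite{CW} gives a subsequence along which $\mu(D_N)=O(\|f\|_1N^{-1/2})$. The following problem is posed in the introduction of \cite{Ga}, first in the setting of Theorem \ref{thm:KW}, and then for bounded functions as Question 1.5.

\begin{question*}
Can every left Følner sequence be thinned so that $\Delta(N)$, or at least $\Delta^b(N)$, decays exponentially for every gap?
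\end{question*}

Our main result says that for $\Delta$ the answer is governed by the algebraic structure of the group, and that only two rates occur.

\begin{thm}\label{thm:main}
Let $G$ be a finitely generated amenable group.
\begin{enumerate}
\item If $G$ is virtually nilpotent, every Følner sequence has a subsequence along which $\Delta(N)$ decays exponentially for every gap.
\item Otherwise, every Følner sequence has a subsequence along which $\Delta(N)=O(1/N)$ for every gap, and there is a Følner sequence all of whose subsequences satisfy
\[
\Delta(N)\ge\frac{\alpha}{64\beta N}\qquad\text{for every gap and every }N.
\]
\end{enumerate}
\end{thm}

This follows from two theorems on countable groups, which also treat bounded functions. Call $G$ \emph{FC-nilpotent} if there are normal subgroups $\{e\}=Z_0\le\dots\le Z_r=G$ such that every element of $Z_{j+1}/Z_j$ has finitely many conjugates in $G/Z_j$. Virtually nilpotent groups are FC-nilpotent: use the upper central series of a normal nilpotent subgroup of finite index, followed by $G$. A group is \emph{ICC} if it is nontrivial and all its nontrivial conjugacy classes are infinite.

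\begin{thm}\label{thm:upper}
Let $G$ be a countable amenable group. Every Følner sequence in $G$ has a subsequence along which the following hold for every gap and every m.p.s.
\begin{enumerate}
\item $\sum_N\mu(D_N)\le C(\alpha,\beta)$ for every measurable $f\ge0$.
\item If $G$ is FC-nilpotent, then $\mu(D_N)\le c_1c_0^N$ for every measurable $f\ge0$ and every $N$. Here $c_0<1$ and $c_1$ depend only on $\alpha,\beta$ and $r$.
\item If $G$ is virtually solvable, then $\sum_NN\mu(D_N)\le C(G,\alpha,\beta)$ for every measurable $0\le f\le1$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:lower}
In each of the following cases $G$ has a Følner sequence such that the stated bound holds along every subsequence, for every gap and every $N$.
\begin{enumerate}
\item $G$ is a countable amenable group with an ICC quotient, and $\Delta(N)\ge\alpha/(64\beta N)$.
\item $G=\Z\wr\Z$, and $\Delta^b(N)\ge\alpha^2/(1024N^2)$.
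\item $G$ is the group of finitely supported permutations of $\N$, or the commutator subgroup of the topological full group of an infinite minimal subshift, and $\Delta^b(N)\ge c\alpha/N$ with $c=c(G)>0$.
\end{enumerate}
\end{thm}

A finitely generated group that is not virtually nilpotent has an ICC quotient, by a theorem of McLain and of Duguid and McLain (see \cite{FV}). As $\mu(D_N)$ is nonincreasing in $N$, Theorem \ref{thm:main} follows from Theorem \ref{thm:upper}(i),(ii) and Theorem \ref{thm:lower}(i).

The groups arising from subshifts in Theorem \ref{thm:lower}(iii) are finitely generated, simple \cite{Ma} and amenable \cite{JM}, and $\Z\wr\Z$ is metabelian and ICC. So the optimal rates that thinning can guarantee are as follows, and each polynomial rate is attained by a finitely generated group.
\begin{center}
\begin{tabular}{l|cc}
class of groups & $f\ge0$ & $0\le f\le1$\\\hline
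virtually nilpotent & exponential & exponential\\
virtually solvable & $N^{-1}$ & $N^{-2}$\\
amenable & $N^{-1}$ & $N^{-1}$
\end{tabular}
\end{center}

In particular, Gabor's question on bounded functions has a negative answer already for $\Z\wr\Z$. The examples can be thinned to be as left tempered as we like, so the right-hand hypotheses in \cite{Ga} cannot be dropped.

Theorem \ref{thm:upper}(i) is also sharp for individual functions. Let $\omega$ be positive, nonincreasing and summable. Take the disjoint union of the systems built for Theorem \ref{thm:lower}(i), giving the $N$th one weight $N(\omega(N)-\omega(N+1))/\sum\omega$. This produces a single function with $\mu(D_N)\ge c\,\omega(N)$ for all $N$.

Our upper bounds compare the averages with a reverse martingale. This method goes back to Jones, Kaufman, Rosenblatt and Wierdl \cite{JKRW}, and was developed for amenable groups in \cite{CW}. The proof of Theorem \ref{thm:lower}(i) uses the switching elements of Frisch, Hartman, Tamuz and Vahidi Ferdowsi \cite{FHTV}. A related one-sided phenomenon was found by Björklund and Fish \cite{BF}: the mean ergodic theorem for averages taken on the opposite side can fail, but holds in groups without ICC quotients.

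We do not know whether the classification in Theorem \ref{thm:main} persists for bounded functions.

\begin{question}
Suppose that $G$ is finitely generated and amenable, and that every Følner sequence in $G$ has a subsequence along which $\Delta^b(N)$ decays exponentially for every gap. Must $G$ be virtually nilpotent?
\end{question}

\section{Proof of Theorem \ref{thm:lower}}

In each construction we first define the Følner sequence. We then fix a subsequence, a gap and $N$, choose indices $n_1<\dots<n_{4N}$ in the subsequence, and apply the next lemma.

\begin{lem}\label{lem:markov}
Let $f\ge0$ and $\cE\subset X$. Suppose that $\A_{n_i}f\ge\beta$ on $\cE$ for even $i$, and that $\int_{\cE}\A_{n_i}f\,d\mu\le\frac\alpha4\mu(\cE)$ for odd $i$. Then $\mu(D_N)\ge\frac12\mu(\cE)$.
\end{lem}

\begin{proof}
Conditionally on $\cE$, the expected number of odd $i$ with $\A_{n_i}f>\alpha$ is at most $N/2$. So on at least half of $\cE$, at least $N$ of the $2N$ odd values of $i$ have $\A_{n_i}f\le\alpha$. Each of them gives a fluctuation at the times $n_i,n_{i+1}$.
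\end{proof}

We begin with ICC groups.

\begin{lem}\label{lem:switch}
Let $G$ be ICC, let $K,W\subset G$ be finite and nonempty, and let $p\in\N$. There is a set $Q$, which is a disjoint union of $p$ right translates of $K$, such that
\begin{enumerate}
\item $Q\cap W=\emptyset$ and $Q^{-1}Q\cap W\subset\{e\}$;
\item for each $w\in W$, at most $|Q|^2/p$ pairs $(q,q')\in Q^2$ satisfy $qwq'\in QW$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V_0$ be a finite symmetric set containing $e$, $K$ and $W$. Given $g_1,\dots,g_{i-1}$, let $V_i$ be the set of products of at most seven elements of $V_0\cup\{g_j^{\pm1}:j<i\}$. Choose $g_i$ with
\begin{equation}\label{eq:switch}
g_i\notin V_i,\qquad g_i^{-1}V_ig_i\cap V_i=\{e\}.
\end{equation}
The elements violating \eqref{eq:switch} lie in finitely many cosets of the trivial subgroup and of centralizers of nontrivial elements. These subgroups have infinite index, so by Neumann's lemma \cite{Ne} the cosets do not cover $G$, and the choice is possible. Put $Q=\bigcup_{i\le p}Kg_i$.

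Clearly $Q\cap W=\emptyset$. Suppose $(kg_i)^{-1}k'g_j=w$ with $k,k'\in K$ and $w\in V_0$. The first half of \eqref{eq:switch}, for the larger index, forces $i=j$, and then the second half gives $w=e$. This proves (i), and shows that the union is disjoint.

For (ii) it suffices to show that an equation
\[
kg_i\,w\,k'g_j=k''g_l\,w'\qquad(k,k',k''\in K,\ w,w'\in W)
\]
forces $i=j$. Suppose $i\ne j$. If the largest of $i,j,l$ occurs only once, we contradict the first half of \eqref{eq:switch}. If $l=i>j$, then
\[
g_i^{-1}(k''^{-1}k)g_i=w'(wk'g_j)^{-1},
\]
so both sides equal $e$, and $g_j\in V_j$. If $l=j>i$, then
\[
g_j^{-1}(k''^{-1}kg_iwk')g_j=w',
\]
so both sides equal $e$, and $g_i\in V_i$. Both conclusions are impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(i)]
We may assume that $G$ itself is ICC. Indeed, let $(\bar F_n)$ be a Følner sequence in $G/H$ and let $\sigma:G/H\to G$ be a section. If the finite sets $H_n\subset H$ are sufficiently left invariant in $H$, then $\sigma(\bar F_n)H_n$ is a Følner sequence in $G$. In any action of $G/H$ it has the same averages as $(\bar F_n)$.

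Let $(K_n)$ be a Følner sequence. Given $Q_1,\dots,Q_{n-1}$, let $W_n$ consist of $e$ and all products of at most $3n$ elements of $\bigcup_{i<n}Q_i^{\pm1}$. Let $Q_n$ be given by Lemma \ref{lem:switch} for $K_n$, $W_n$ and $p=n$, and put
\[
F_n=Q_nQ_{n-1}\cdots Q_1.
\]
By Lemma \ref{lem:switch}(i), every element of $F_n$ has a unique such factorization. Hence $F_n$ is a disjoint union of right translates of $K_n$, and $(F_n)$ is Følner.

Choose the indices with $n_1\ge16N\beta/\alpha$. Put $L=n_{4N}$, $D=F_L^{-1}$ and $P_n=Q_L\cdots Q_{n+1}$, with $P_L=\{e\}$. Define $\phi_n=|F_n|\one_{P_n^{-1}}$ on $G$, and let $G$ act on itself by left multiplication. Since $F_L=P_nF_n$ with unique factorization,
\begin{equation}\label{eq:same}
\sum_G\phi_n=|D|,\qquad \A_n\phi_n\ge1\ \text{ on }D.
\end{equation}
We claim that
\begin{equation}\label{eq:different}
\frac1{|D|}\sum_{x\in D}\A_m\phi_n(x)\le\frac1m\qquad(m\ne n,\ m,n\le L).
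\end{equation}
The left side is the probability that the product of independent uniform elements of $P_n$ and $F_m$ lies in $F_L$. This event says that
\[
q_L\cdots q_{n+1}\,\tilde q_m\cdots\tilde q_1=q'_L\cdots q'_1
\]
for some $q_k'\in Q_k$, where all the $q_k,\tilde q_k\in Q_k$ are independent and uniform. By Lemma \ref{lem:switch}(i) we can cancel $q_k=q'_k$ successively for $k=L,L-1,\dots,\max(m,n)+1$. If $m<n$, the remaining equation gives $q'_n\in W_n$, which is impossible. If $m>n$, it gives $q_mw\tilde q_m\in Q_mW_m$, where $w=q_{m-1}\cdots q_{n+1}\in W_m$. By Lemma \ref{lem:switch}(ii) this has probability at most $1/m$. This proves \eqref{eq:different}.

Let $\phi=\sum_{i\text{ even}}\phi_{n_i}$. Take $X=\{0,1\}^G$ with the shift $(g\omega)(y)=\omega(g^{-1}y)$, and with independent coordinates equal to $1$ with probability $\theta=\alpha/(16\beta N|D|)$. Put $f(\omega)=\beta\sum_y\omega(y)\phi(y)$, so that
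\[
\A_mf(\omega)=\beta\sum_{x\in G}\omega(x)\A_m\phi(x).
\]
Let $\cE$ be the event that $\omega(x)=1$ for exactly one $x\in D$. Then $\mu(\cE)\ge\alpha/(32\beta N)$. By \eqref{eq:same}, $\A_{n_i}f\ge\beta$ on $\cE$ for even $i$.

Given $\cE$, the point $x$ is uniform in $D$, and the coordinates outside $D$ keep their distribution. So for odd $i$, by \eqref{eq:same} and \eqref{eq:different}, the conditional mean of $\A_{n_i}f$ is at most
\[
\frac{2N\beta}{n_1}+2N|D|\beta\theta\le\frac\alpha4 .
\]
Lemma \ref{lem:markov} finishes the proof.
\end{proof}

For $\Z\wr\Z$ we construct functions $\phi_i$ with values in a field of $q$ elements, where $q$ is of order $N$. On $F_{n_i}z$ the function $\phi_i$ will be constant, with a value that is an affine function of $i$. All these values therefore vanish together with probability $q^{-2}$.

\begin{proof}[Proof of Theorem \ref{thm:lower}(ii)]
\emph{The sequence.} Write the elements of $G$ as $t^mu$, where $u:\Z\to\Z$ is finitely supported and $t^{-1}ut=u(\,\cdot-1)$. Take a Følner sequence $(K_n)$, and integers $R_n\ge1$ such that $|m|\le R_n$ and $\operatorname{supp}u\subset[-R_n,R_n]$ whenever $t^mu\in K_n$. Let $L_0=1$, and choose multiples $L_n$ of $L_{n-1}$ with $L_n\ge2^n(R_n+2L_{n-1})$.

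Choose $u_n$ supported on $(-L_n,L_n)$ so that each value $u_n(d)$, $|d|<L_n$, has the form $2^{p^2}$ with $p\ge n$, and so that different pairs $(n,d)$ use different $p$. Put
\[
g_n=t^{L_n}u_n,\qquad F_n=K_ng_n.
\]
This is a Følner sequence. We will use the fact that for any $\tau_1,\tau_2,\ldots\in\T=\mathbb R/\Z$ there is $\xi\in\T$ with
\begin{equation}\label{eq:lacunary}
\operatorname{dist}(2^{p^2}\xi,\tau_p)\le2^{-p}\qquad(p\ge1).
\end{equation}
This follows by nested intervals: the $p$th condition holds on intervals of length $2^{1-p-p^2}$, which is more than twice the period of the next condition.

\emph{Blocks.} Fix a prime $q\in[8N/\alpha,16N/\alpha]$. In particular $0,1,\dots,4N$ are distinct in $\F_q$. Choose the indices with $n_1$ large in terms of $q$, and put $\ell_i=L_{n_i}$ and $\Lambda=\Z/2\ell_{4N}\Z$. For $k\in\Lambda$, let $I_i(k)$ be the block of the form $[a\ell_i,(a+1)\ell_i)$ containing $k$, and let $J_i(k)=I_i(k+\ell_i)$ be the next block.

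Call $k$ \emph{good} if, for every $i$, its distance from the complement of $I_i(k)$ exceeds $R_{n_i}+2L_{n_i-1}$. The proportion of points that are not good is at most $2^{2-n_1}$. For good $k$ we have $J_i(k)\subset I_{i+1}(k)$ for $i<4N$, so the blocks $J_i(k)$ are pairwise disjoint.

For $0\le i\le4N$, let $\rho_i(k,j)$ be the largest $r>i$ with $j\in J_r(k)$, or $0$ if there is none. For $1\le i\le 4N$ define $\kappa_i(k,j)\in\F_q^*$ by
\[
\kappa_i(k,j)=\begin{cases}1-\rho_0(k,j)/i&\text{if }\rho_0(k,j)<i,\\ 1&\text{otherwise.}\end{cases}
\]
If $k$ is good, then $\kappa_i(k,j)=1$ for $j\notin I_i(k)$.

\emph{The action.} Let $X=\Lambda\times\T^\Lambda\times\F_q^\Lambda$ with Haar measure, and write $z=(k,x,y)$. Given $\xi_j\in\T$ for $j\in\Lambda$, define an action by
\[
t(k,x,y)=(k+1,x,y),\qquad u(k,x,y)=(k,x',y),\quad x'_j=x_j+\xi_j\sum_{d:\ k+d=j\text{ in }\Lambda}u(d).
\]
Let $\zeta$ generate $\F_q^*$. Define $h:\T\to\F_q^*$ by $h(s)=\zeta^{\lfloor(q-1)s\rfloor}$, and put $Y_j(z)=h(x_j)y_j$. Given $(k,x)$, the vector $(Y_j)$ is uniform in $\F_q^\Lambda$. Moreover, for every $g\in G$, $Y_j(gz)$ is $Y_j(z)$ times a nonzero factor depending only on $g,j,k,x$.

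By \eqref{eq:lacunary} we can choose each $\xi_j$ as follows. For all $i$ and $|d|<\ell_i$, if $u_{n_i}(d)=2^{p^2}$ and $\kappa_i(j-d,j)=\zeta^a$, then $u_{n_i}(d)\xi_j$ is within $2^{-p}$ of $a/(q-1)$. It follows that
\[
h(s+u_{n_i}(d)\xi_j)=\kappa_i(j-d,j)h(s)
\]
for all $s$ outside a set of measure at most $q2^{-p}$. For fixed $k$ we take $j=k+d$, and the sum of these errors over all $(i,d)$ is at most $q2^{1-n_1}$. So, for large $n_1$, there is a set $\mathcal G$ of pairs $(k,x)$, of measure at least $1/2$, on which $k$ is good and
\begin{equation}\label{eq:mult}
Y_j(g_{n_i}z)=\kappa_i(k,j)Y_j(z)\qquad\text{for all }i,j.
\end{equation}

\emph{The function.} Put
\[
\phi_i(z)=\sum_{j\notin I_i(k)}\bigl(i-\rho_i(k,j)\bigr)Y_j(z)\in\F_q .
\]
All the coefficients in this sum are nonzero. Let $(k,x)\in\mathcal G$ and $g=\gamma g_{n_i}$ with $\gamma\in K_{n_i}$. The first coordinate $k'$ of $gz$ lies in $J_i(k)$, and $\gamma$ changes $Y_j$ only for $j\in J_i(k)$. Also $I_i(k')=J_i(k)$ and $\rho_i(k',\cdot)=\rho_i(k,\cdot)$. Therefore \eqref{eq:mult} gives
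\begin{equation}\label{eq:affine}
\phi_i(gz)=\sum_{j\notin J_i(k)}\bigl(i-\rho_i(k,j)\bigr)\kappa_i(k,j)Y_j(z)
=\sum_{j\in\Lambda}\bigl(i-\rho_0(k,j)\bigr)Y_j(z).
\end{equation}
The last equality is checked separately for $\rho_0(k,j)$ less than, equal to and greater than $i$.

Let $\cE$ be the set of $z$ with $(k,x)\in\mathcal G$ and
\[
\sum_jY_j(z)=\sum_j\rho_0(k,j)Y_j(z)=0.
\]
Then $\mu(\cE)\ge1/(2q^2)$. Let $f$ be the indicator of the set where $\phi_i=0$ for some even $i$. By \eqref{eq:affine}, $\A_{n_i}f=1$ on $\cE$ for even $i$.

Now let $i$ be odd and $i'$ even, and let $g\in F_{n_i}$ and $k'$ be as above. Given $(k,x)\in\mathcal G$, the value $\phi_{i'}(gz)$ is a linear form in $(Y_j(z))$ whose coefficients vanish exactly on $I_{i'}(k')$. This block is neither empty nor all of $\Lambda$, and it is strictly contained in, or strictly contains, the level set $J_i(k)$ of $\rho_0(k,\cdot)$. On the other hand, the zero set of a function $j\mapsto a+b\rho_0(k,j)$ is empty, or all of $\Lambda$, or a level set. So our form is not a linear combination of the two forms defining $\cE$, and conditionally on $\cE$ it vanishes with probability $1/q$.

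Thus the conditional mean of $\A_{n_i}f$ on $\cE$ is at most $2N/q\le\alpha/4$. By Lemma \ref{lem:markov}, $\mu(D_N)\ge1/(4q^2)\ge\alpha^2/(1024N^2)$.
\end{proof}

The last part of the theorem comes from a general criterion.

\begin{prop}\label{prop:criterion}
Let a countable amenable group $G$ act ergodically on $(X,\mu)$. Suppose that $0<p=\mu(B)<1$, and that some translates $B_n=g_nB$ satisfy $\mu(sB_n\triangle B_n)\to0$ for all $s\in G$. Then $G$ has a Følner sequence such that $\Delta^b(N)\ge p\alpha/(128N)$ along every subsequence.
\end{prop}

\begin{proof}
Take a Følner sequence $(K_n)$. After thinning $(g_n)$ we may assume that
\[
\mu\{x\in B_n:K_nx\not\subset B_n\}\to0.
\]
Put $F_n=K_ng_n$. Every weak limit point of $(\one_{B_n})$ is invariant, so $\one_{B_n}\to p$ weakly.

Choose $k$ with $p\alpha/(32N)<p^k\le\alpha/(32N)$. Let $G$ act diagonally on $(X^k,\mu^k)$, and put $C_n=B_n^k$. By choosing the indices large and far apart, we ensure that $\mu^k(C_{n_i}\cap C_{n_j})\le2p^{2k}$ for $i\ne j$, and that
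\[
\cE=\{x\in B^k:F_{n_i}x\subset C_{n_i}\text{ for all }i\}
\]
has measure at least $p^k/2$. Let $f$ be the indicator of $\bigcup_{i\text{ even}}C_{n_i}$. For even $i$ we have $\A_{n_i}f=1$ on $\cE$. For odd $i$ and $g\in F_{n_i}$ we have $g\cE\subset C_{n_i}$, so
\[
\int_{\cE}f(gx)\,d\mu^k\le4Np^{2k}\le\frac\alpha4\mu^k(\cE).
\]
Now apply Lemma \ref{lem:markov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(iii)]
For the permutation group, take $X=\{0,1\}^\N$ with the uniform product measure, $B=\{x:x(1)=1\}$, and the transpositions $g_n=(1\ n)$. The action is ergodic by the Hewitt--Savage law, so Proposition \ref{prop:criterion} applies.

Next let $(X,T)$ be an infinite minimal subshift with an ergodic measure $\mu$. Its topological full group consists of the homeomorphisms $x\mapsto T^{c(x)}x$ with $c$ continuous. Since alternating groups of degree at least five are perfect, the commutator subgroup $G$ contains all even permutations of the levels of any clopen tower of height at least five. In particular $G$ has the same orbits as $T$, and acts ergodically.

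Let $B$ be clopen, nonempty and different from $X$. Partition $X$ into clopen towers of height at least $n$, with each level contained in $B$ or disjoint from it. For large $n$, minimality implies that each tower has at least two levels in $B$. So an even permutation of its levels moves those in $B$ to the bottom. Together these permutations define $g_n\in G$ with $\mu(Tg_nB\triangle g_nB)\le2/n$. Each element of $G$ is piecewise one of finitely many powers of $T$, so Proposition \ref{prop:criterion} applies again.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}

We may assume that $G$ is infinite. We may also assume that $f$ is bounded, since each point of $D_N$ belongs to the corresponding set for $\min(f,k)$ once $k$ is large. Let $U(x)$ be the number of fluctuations at $x$, so that $D_N=\{U\ge N\}$.

\medskip
\noindent\textbf{Choice of the subsequence.}
Fix a free probability preserving action of $G$ on a standard space $Y$. By the Ornstein--Weiss theorem \cite{OW,CFW}, after discarding a null set, its orbit relation is an increasing union of Borel equivalence relations $\cR^k$ with finite classes.

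We can arrange that each $\cR^k$ is \emph{bounded}, meaning that the class of every $y$ lies in $Ky$ for one finite set $K\subset G$. To do this, choose an $\cR^k$-saturated set of measure at least $1-2^{-k}$ on which $\cR^k$ is bounded. Off that set, replace $\cR^k$ by the previously modified relation, starting from equality. The new relations are increasing, and by Borel--Cantelli they have the same union almost everywhere.

We now choose the subsequence, which we again call $(F_n)$, together with relations $\cR_0\subset\cR_1\subset\cdots$. Write $[y]_n$ for the $\cR_n$-class of $y$. Start with $\cR_0$ equal to equality and $K_0=\{e\}$. At step $n$:
\begin{enumerate}[label=(\alph*)]
\item Choose $F_n$ so far along the given sequence that $\partial_n=\{g\in F_n:K_{n-1}g\not\subset F_n\}$ has at most $16^{-n}|F_n|$ elements.
\item Choose a finite set $\Sigma_n\supset F_n$.
\item Choose $\cR_n=\cR^k$ with $k$ so large that $\Omega_n=\{y:\Sigma_ny\subset[y]_n\}$ has measure at least $1-4^{-n}$. Let $K_n$ be a finite set with $[y]_n\subset K_ny$ for all $y$.
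\end{enumerate}
For part (i) we can take $\Sigma_n=F_n$. For parts (ii) and (iii) we will add requirements to these steps. They are compatible with each other, and none depends on the gap, the system or the function.

Given an m.p.s., replace $X$ by $X\times Y$ and lift the sets $\Omega_n$ and the relations $\cR_n$: the class of $(x,y)$ is $\{(gx,gy):gy\in[y]_n\}$. The action on the new $X$ is free. For $H\le G$, let $E_n^H$ be averaging over the finite sets $[x]_n\cap Hx$. This is the conditional expectation onto a $\sigma$-algebra $\mathcal F_n^H$, which decreases with $n$. We omit the superscript when $H=G$.

If $g\in\Sigma_n\cap H$ and $C=[x]_n\cap Hx$, then $g$ maps $C\cap\Omega_n$ injectively into $C$. Hence
\begin{align}
E_n^H(\one_{\Omega_n}\,h\circ g)&\le E_n^Hh&&(h\ge0),\label{eq:inj1}\\
E_n^Hh&\le E_n^H(h\circ g)+E_n^H\one_{\Omega_n^c}&&(0\le h\le1).\label{eq:inj2}
\end{align}

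\begin{defn}
A sequence of functions $a_n:X\to[0,1]$, $n\ge1$, constructed from the system and $f$, is \emph{light} if $\mu\{\sum_na_n>t\}\le Ce^{-ct}$ for all $t>0$, with $C,c>0$ independent of the system and of $f$.
\end{defn}

A sequence dominated by a sum of two light sequences is light. Part (ii) of the next lemma rests on a standard martingale comparison; see Freedman \cite{Fr}.

\begin{lem}\label{lem:light}
Let $0\le a_n\le1$.
\begin{enumerate}
\item If $\int a_n\le C4^{-n}$, then $(a_n)$ is light.
\item If $\|a_n-E^H_{n-1}a_n\|_1\le4^{-n}$, then $(a_n)$ is light if and only if $(E_n^Ha_n)$ is light.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), note that $\mu\{\sum a_n>k+1\}\le\int\sum_{n>k}a_n\le C4^{-k}$.

For (ii), we may by (i) replace $a_n$ by $E_{n-1}^Ha_n$. Put $q_n=E_n^Ha_n$. Convexity gives $E_n^He^{a_n}\le e^{2q_n}$ and $E_n^He^{-a_n}\le e^{-q_n/2}$. The terms with index greater than $n$ are $\mathcal F_n^H$-measurable. So, conditioning successively on $\mathcal F_1^H,\mathcal F_2^H,\dots$, we get for every $m$
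\[
\int\exp\sum_{n\le m}(a_n-2q_n)\le1,\qquad\int\exp\sum_{n\le m}(q_n/2-a_n)\le1.
\]
Both implications follow from Markov's inequality.
\end{proof}

\noindent\textbf{Comparison with a martingale.}
Put $M_n=E_nf$. To deal with large values of $f$ we use the bounded convex function $\psi(s)=1/(1+s)$. For $s,t\ge0$ let
\[
d(s,t)=\psi(s)-\psi(t)-\psi'(t)(s-t)=\frac{(s-t)^2}{(1+s)(1+t)^2}.
\]
This is convex in $s$, and $d(s,t)\ge(\psi(s)-\psi(t))^2$. Define
\[
d_n=d(M_{n-1},M_n),\qquad p_n=E_nd_n=E_n\psi(M_{n-1})-\psi(M_n)\in[0,1].
\]
The sum of the $p_m$ telescopes under $E_n$, so
\begin{equation}\label{eq:carleson}
E_n\sum_{m\le n}p_m\le1,\qquad\sum_n\int d_n\le1.
\end{equation}
Moreover, $(p_n)$ is light. Indeed,
\[
\Bigl(\sum_np_n\Bigr)^k\le k!\sum_{n_1\ge\dots\ge n_k}p_{n_1}\cdots p_{n_k}.
\]
The product of the first $k-1$ factors is $\mathcal F_{n_{k-1}}$-measurable, so \eqref{eq:carleson} removes the last factor after integration. Repeating this gives $\int(\sum p_n)^k\le k!$.

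\begin{prop}\label{prop:compare}
Let $b_n=\min(1,\A_nd_n)$. Then
\[
U\le U_0+C\sum_nb_n,
\]
where $U_0\ge0$ satisfies $\mu\{U_0>t\}\le Ce^{-ct}$, and $C,c>0$ depend only on the gap.
\end{prop}

\begin{proof}
Put $r_n=|F_n|^{-1}\sum_{g\in\partial_n}f\circ g$. By \eqref{eq:inj1}, $E_n(\one_{\Omega_n}r_n)\le16^{-n}M_n$. The conditional Markov inequality shows that
\[
B_n=\Omega_n^c\cup\{r_n>4^{-n}M_n\}
\]
has measure at most $2\cdot4^{-n}$.

Let $x\notin B_n$ and $t=M_n(x)$. Then $M_n=t$ on all of $F_nx$. Let $C_x$ be the union of the $\cR_{n-1}$-classes contained in $F_nx$. It contains $(F_n\setminus\partial_n)x$. Let $s$ be the average of $f$ over $C_x$, which is also the average of $M_{n-1}$ over $C_x$. We have
\[
(1-16^{-n})s\le\A_nf(x)\le s+4^{-n}t.
\]
So $\A_nf(x)$ lies between $(1-4^{-n})\min(s,t)$ and $(1+4^{-n})\max(s,t)$. Since $|\psi(\lambda v)-\psi(v)|\le|\lambda-1|$ for $\lambda,v\ge0$, it follows that
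\[
|\psi(\A_nf(x))-\psi(t)|\le|\psi(s)-\psi(t)|+4^{-n}.
\]
By convexity, $d(s,t)$ is at most the average of $d_n$ over $C_x$, which is at most $2\A_nd_n(x)$. We conclude that
\begin{equation}\label{eq:compare}
|\psi(\A_nf)-\psi(M_n)|\le(2\A_nd_n)^{1/2}+4^{-n}\qquad\text{off }B_n.
\end{equation}

Fix $\alpha<\alpha'<\beta'<\beta$, and let $U'$ count the fluctuations of $(M_n)$ across $(\alpha',\beta')$. Dubins' inequality \cite{Du} says that a nonnegative martingale upcrosses $(\alpha',\beta')$ at least $k$ times with probability at most $(\alpha'/\beta')^k$. Applying it to the martingales $M_m,M_{m-1},\dots,M_1$ gives $\mu\{U'\ge N\}\le(\alpha'/\beta')^{N-1}$.

Let $\gamma=\min(\psi(\alpha)-\psi(\alpha'),\psi(\beta')-\psi(\beta))$. Call $n$ exceptional if the left side of \eqref{eq:compare} is at least $\gamma$. A fluctuation of the averages at two times that are not exceptional is a fluctuation of $(M_n)$ across $(\alpha',\beta')$. So $U$ is at most $U'$ plus the number of exceptional times. If $n$ is exceptional at $x$, then $x\in B_n$, or $4^{-n}\ge\gamma/2$, or $b_n(x)\ge\gamma^2/8$. Hence
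\[
U\le U'+\#\{n:4^{-n}\ge\gamma/2\}+\sum_n\one_{B_n}+8\gamma^{-2}\sum_nb_n.
\]
The sequence $(\one_{B_n})$ is light by Lemma \ref{lem:light}(i), and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}(i)]
By \eqref{eq:carleson}, $\int\sum b_n\le\sum\int d_n\le1$. So $\sum_N\mu(D_N)=\int U$ is bounded by Proposition \ref{prop:compare}.
\end{proof}

\noindent\textbf{FC-nilpotent groups.}
We need to show that $(b_n)$ is light. The difficulty is that $\A_nd_n$ need not be nearly invariant, since $F_n$ need not be nearly right invariant. We will restore right invariance one subgroup $Z_j$ at a time. Let $m_F$ denote the uniform measure on $F$. All measures in the next lemma are finitely supported probability measures.

\begin{lem}\label{lem:right}
Let $G$ be amenable and FC-nilpotent, let $K\subset G$ be finite, and let $\epsilon>0$. For every sufficiently left invariant finite set $F$ there are measures $\zeta^j$ on $Z_j$, $1\le j<r$, such that $\nu^0=m_F$ and $\nu^j=\nu^{j-1}*\zeta^j$ satisfy
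\[
\|\nu^j*\delta_s-\nu^j\|_1\le\epsilon\qquad(0\le j<r,\ s\in K\cap Z_{j+1}).
\]
\end{lem}

\begin{proof}
Let $\bar m$ be the image of $m_F$ in $G/Z_j$. For $s\in Z_{j+1}$, let $\mathcal C$ be the finite conjugacy class of its image $\bar s$. For every $x\in G/Z_j$ we have $x\bar s=cx$ for some $c\in\mathcal C$. Therefore
\begin{equation}\label{eq:fc}
\|\bar m*\delta_{\bar s}-\bar m\|_1\le\sum_{c\in\mathcal C}\sum_x|\bar m(cx)-\bar m(x)|.
\end{equation}
If $F$ is sufficiently left invariant, this is at most $\epsilon/2$ for all $j$ and all $s\in K\cap Z_{j+1}$. This settles the case $j=0$.

Let $j\ge1$ and suppose $\lambda=\nu^{j-1}$ has been chosen. Its image in $G/Z_j$ is $\bar m$. The amenable group $Z_j\rtimes G$ acts on the set $Z_j$ by $(z,g)\cdot y=zgyg^{-1}$. Pushing forward the uniform measures on its Følner sets, we obtain measures $\zeta_k$ on $Z_j$ that are asymptotically invariant under left translation by $Z_j$ and under conjugation by $G$.

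Conjugation invariance gives $\|\lambda*\zeta_k*\delta_s-\lambda*\delta_s*\zeta_k\|_1\to0$. Translation invariance gives $\|\delta_g*\zeta_k-\delta_{g'}*\zeta_k\|_1\to0$ whenever $gZ_j=g'Z_j$. Hence
\[
\limsup_k\|\lambda*\zeta_k*\delta_s-\lambda*\zeta_k\|_1\le\|\bar m*\delta_{\bar s}-\bar m\|_1\le\epsilon/2,
\]
and we take $\zeta^j=\zeta_k$ with $k$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}(ii)]
In step (a), require also that Lemma \ref{lem:right} apply to $F_n$ with $K=K_{n-1}$ and $\epsilon=4^{-n}/|K_{n-1}|$. In step (b), let $\Sigma_n$ contain the supports of the resulting measures $\zeta_n^j$ and $\nu_n^j$. Define
\[
b_n^j(x)=\min\Bigl(1,\sum_g\nu_n^j(g)\,d_n(gx)\Bigr)\qquad(0\le j<r),
\]
so that $b_n^0=b_n$. Since $\|d_n\|_1\le1$, we have $\|b_n^j\circ s-b_n^j\|_1\le4^{-n}/|K_{n-1}|$ for $s\in K_{n-1}\cap Z_{j+1}$. As $[x]_{n-1}\subset K_{n-1}x$, summing over $s$ gives
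\begin{equation}\label{eq:adapted}
\|b_n^j-E_{n-1}^Hb_n^j\|_1\le4^{-n}\qquad\text{for every }H\le Z_{j+1}.
\end{equation}

We show that $(b_n^j)_n$ is light by downward induction on $j$. By \eqref{eq:inj1},
\[
E_nb_n^{r-1}\le p_n+E_n\one_{\Omega_n^c}.
\]
Both sequences on the right are light. By \eqref{eq:adapted} with $H=G$ and Lemma \ref{lem:light}(ii), $(b_n^{r-1})$ is light.

Suppose that $j<r-1$ and that $(b_n^{j+1})$ is light. Put $H=Z_{j+1}$. Concavity of $\min(1,\cdot)$ gives $\sum_g\zeta_n^{j+1}(g)\,b_n^j\circ g\le b_n^{j+1}$. So by \eqref{eq:inj2},
\[
E_n^Hb_n^j\le E_n^Hb_n^{j+1}+E_n^H\one_{\Omega_n^c}.
\]
By \eqref{eq:adapted}, Lemma \ref{lem:light}(ii) applies with this $H$ to both $(b_n^{j+1})$ and $(b_n^j)$. The first application shows that the right side is light, and the second then shows that $(b_n^j)$ is light.

Thus $(b_n)$ is light, with constants depending only on $r$. Proposition \ref{prop:compare} completes the proof.
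\end{proof}

\noindent\textbf{Solvable groups.}
Here we bound $\sum\A_nd_n$ in $L^2$, using an almost orthogonality property of all unitary representations of a solvable group. List the elements of $G$ as $s_1,s_2,\dots$, allowing repetitions, and put $S_l=\{s_1,\dots,s_l\}$. For a vector $w$ in a unitary representation $\pi$, define
\[
\|w\|_{(k)}^2=\|w\|^2+k\sum_{i\le k}\|\pi(s_i)w-w\|^2 .
\]
These norms increase with $k$.

\begin{prop}\label{prop:solvable}
Let $G$ be countable and virtually solvable. There are $C\ge1$ and an increasing function $\tau:\N\to\N$, with $\tau(l)>l$, for which the following holds. If $l_0,\dots,l_m$ are positive integers with $l_n\ge\tau(l_{n-1})$, and $g_n\in S_{l_n}$, then for all vectors $w_1,\dots,w_m$ in any unitary representation $\pi$,
\begin{equation}\label{eq:ortho}
\Bigl\|\sum_{n=1}^m(\pi(g_n)-1)w_n\Bigr\|\le C\Bigl(\sum_{n=1}^m\|w_n\|^2_{(\tau(l_{n-1}))}\Bigr)^{1/2}.
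\end{equation}
\end{prop}

\begin{proof}
Note that $l_n\ge n+1$. If $G$ is finite, take $\tau(l)\ge2^l$ with $S_{\tau(1)}=G$. The $n$th term on the left then has norm at most $2^{-n/2}\|w_n\|_{(\tau(l_{n-1}))}$, and \eqref{eq:ortho} follows by Cauchy--Schwarz.

We now use induction on the derived length of a normal solvable subgroup of finite index. It suffices to prove the proposition for $G$, assuming that it holds, with $C$ and $\tau$, for $G/A$ with the induced list, where $A$ is an abelian normal subgroup. We may assume that the Hilbert space is separable. The group $G$ acts on the compact dual $\hat A$, fixing the trivial character $1$. Bounded Borel functions on $\hat A$ act on the Hilbert space by the spectral theorem.

\emph{Step 1: two uses of the induction hypothesis.}
For each $l$ there is a neighbourhood $O_l$ of $1$ such that \eqref{eq:ortho} holds, with $2C$ and $\tau$, whenever $l_m\le l$ and all the $w_n$ have spectral measure carried by $O_l$. Indeed, there are only finitely many choices of $m$, the $l_n$ and the $g_n$. If the claim failed, an ultraproduct of normalized counterexamples would give $A$-fixed vectors violating \eqref{eq:ortho} with the constant $C$. But the $A$-fixed vectors form a representation of $G/A$. We take the $O_l$ to be a decreasing basis of neighbourhoods of $1$.

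Next, let $\sigma$ be a finite measure on $\hat A$ of maximal spectral type for $\pi|_A$. It is quasi-invariant under $G$. The associated unitary representation $\kappa$ of $G$ on $L^2(\hat A,\sigma)$ is trivial on $A$, so the induction hypothesis applies to it. If $w$ has spectral measure $\sigma_w$, put $|w|=(d\sigma_w/d\sigma)^{1/2}$. This is the pointwise norm of $w$ in the direct integral decomposition over $\hat A$. Thus
\[
\bigl\||w|\bigr\|=\|w\|,\qquad|v+w|\le|v|+|w|,\qquad|\pi(g)w|=\kappa(g)|w|.
\]
In particular $\bigl\||w|\bigr\|_{(k)}\le\|w\|_{(k)}$.

\emph{Step 2: a partition of unity.}
For each $l$ there is a Borel function $\theta^l:\hat A\to[0,1]$ which vanishes off $O_l$, equals $1$ on an open neighbourhood $O_l'$ of $1$, and satisfies
\[
\|\pi(s)\theta^l-\theta^l\pi(s)\|\le2^{-l}/\tau(l)\qquad(s\in S_{\tau(l)})
\]
in every representation. To obtain it, take a sufficiently left invariant finite set $\Phi\subset G$, put $O=\bigcap_{g\in\Phi}g^{-1}O_l$, and let $\theta^l=|\Phi|^{-1}\sum_{g\in\Phi}\one_{gO}$.

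By compactness, we can choose an increasing function $\tau'\ge\tau$ such that, for $k=\tau'(l)$,
\begin{equation}\label{eq:tau}
O_k\subset O_l',\qquad k\sum_{i\le k,\ s_i\in A}|\chi(s_i)-1|^2\ge4^l\quad(\chi\notin O_l').
\end{equation}
We prove the proposition for $G$ with $\tau'$. So let $l_n\ge\tau'(l_{n-1})$ and $g_n\in S_{l_n}$, and put
\[
k_n=\tau(l_{n-1}),\qquad W^2=\sum_n\|w_n\|^2_{(\tau'(l_{n-1}))}.
\]
Write $\theta_j=\theta^{l_j}$ for $0\le j\le m$, put $\theta_{m+1}=0$, and let $e_j=\theta_j-\theta_{j+1}$. By \eqref{eq:tau}, $\theta_j=1$ wherever $\theta_{j+1}\ne0$. So $e_j\ge0$, $\sum e_j\le1$, and at most two of the $e_j$ are nonzero at any point. Also $e_j$ vanishes off $O_{l_j}$, and
\begin{equation}\label{eq:comm}
\|\pi(s)e_j-e_j\pi(s)\|\le2^{-j}/\tau(l_j)\qquad(s\in S_{\tau(l_j)}).
\end{equation}
For $j\ge n-1$ we have $k_n\le\tau(l_j)$, and \eqref{eq:comm} gives
\[
\|e_jw_n\|^2_{(k_n)}\le\|e_jw_n\|^2+2k_n\sum_{i\le k_n}\|e_j(\pi(s_i)-1)w_n\|^2+2\cdot4^{-j}\|w_n\|^2.
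\]
Summing over $j$ and $n$, we get
\begin{equation}\label{eq:energy}
\sum_n\sum_{j\ge n-1}\|e_jw_n\|^2_{(k_n)}\le5W^2.
\end{equation}

\emph{Step 3: the estimate.}
Decompose
\[
w_n=(1-\theta_{n-1})w_n+e_{n-1}w_n+\sum_{j\ge n}e_jw_n,
\]
and consider the three contributions to the left side of \eqref{eq:ortho}.

By \eqref{eq:tau}, $\|(1-\theta_{n-1})w_n\|\le2^{-n}W$. So the first contribution has norm at most $2W$.

For the second, put $v_n=e_{n-1}w_n$. At most two of the functions $|v_n|$ are nonzero at any point, so $\|\sum|v_n|\|\le\sqrt2\,W$. By Step 1 and \eqref{eq:energy},
\begin{align*}
\Bigl\|\sum(\pi(g_n)-1)v_n\Bigr\|&\le\Bigl\|\sum\kappa(g_n)|v_n|\Bigr\|+\Bigl\|\sum|v_n|\Bigr\|\\
&\le\Bigl\|\sum(\kappa(g_n)-1)|v_n|\Bigr\|+2\Bigl\|\sum|v_n|\Bigr\|\le(\sqrt5\,C+2\sqrt2)W.
\end{align*}

The third contribution is $\sum_{j=1}^mz_j$, where $z_j=\sum_{n\le j}(\pi(g_n)-1)e_jw_n$. The vectors $e_jw_n$ have spectral measure carried by $O_{l_j}$. So Step 1 and \eqref{eq:energy} give $\sum\|z_j\|^2\le20C^2W^2$. Put $z_j'=e_j\sum_{n\le j}(\pi(g_n)-1)w_n$. By \eqref{eq:comm}, $\|z_j-z_j'\|\le2^{-j}\sqrt j\,W$, and hence $\sum\|z_j-z_j'\|\le2W$. The bounded overlap of the $e_j$ gives $\|\sum z_j'\|^2\le2\sum\|z_j'\|^2$. Therefore
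\[
\Bigl\|\sum z_j\Bigr\|\le2W+\sqrt2\,(\sqrt{20}\,C+2)W.
\]
Adding the three bounds completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}(iii)]
Let $\tau$ be as in Proposition \ref{prop:solvable}, and put $l_0=1$. After step (a), choose $l_n\ge\tau(l_{n-1})$ with $F_n^{-1}\subset S_{l_n}$. In step (c), take $\cR_n$ so large that, for $k=\tau(l_n)$, the measures of the sets $\{y:s_i^{-1}y\notin[y]_n\}$, $i\le k$, sum to at most $2^{-n}/k$.

Let $0\le f\le1$, and let $\pi(g)w=w\circ g^{-1}$ on $L^2(X)$. Now $0\le d_n\le1$, and $d_n$ is $\mathcal F_{n-1}$-measurable. So by \eqref{eq:carleson},
\[
\sum_{n\ge2}\|d_n\|^2_{(\tau(l_{n-1}))}\le\sum_{n\ge2}\bigl(\|d_n\|_1+2^{1-n}\bigr)\le2.
\]
Apply Proposition \ref{prop:solvable} to the terms with $2\le n\le m$, and average over all choices of $g_n\in F_n^{-1}$. This gives
\[
\Bigl\|\sum_{n=2}^m(\A_nd_n-d_n)\Bigr\|_2\le\sqrt2\,C\qquad\text{for every }m.
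\]
Since $(p_n)$ is light, so is $(d_n)$, by Lemma \ref{lem:light}(ii). Hence $\sum d_n$ is bounded in $L^2$, and therefore so is $\sum b_n\le\sum\A_nd_n$. By Proposition \ref{prop:compare},
\[
\sum_NN\mu(D_N)\le\int U^2\le C(G,\alpha,\beta).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{Fr} D. Freedman, \emph{Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product}, Ann. Probab. 1 (1973), 910--925.
\end{thebibliography}

\end{document}
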